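\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rect}{\mathsf{rect}}

\title[Dual equivalence in $d$-complete posets]{Dual equivalence in $d$-complete posets: the cactus relations for Bender-Knuth involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
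The Bender-Knuth involutions act on the linear extensions of any finite poset. For Young diagrams, they satisfy the relations of the cactus group. J.~Chiang, A.~Hoang, M.~Kendall, R.~Lynch, S.~Nguyen, B.~Przybocki, and J.~Xia (2023) conjectured that the same is true for all of R.~Proctor's $d$-complete posets. We prove this conjecture by extending M.~Haiman's fundamental theorem on dual equivalence to every $d$-complete poset. A reduction step adapts the method of R.~Ilango, O.~Pechenik, and M.~Zlatin (2018) of replacing slant summands by chains. For the posets that remain, we show that two local symmetries of growth diagrams, supplied by a theorem of Proctor, commute. We also obtain the cactus relations for many posets that are not $d$-complete.
\end{abstract}

\maketitle

\section{Introduction}

The classical theory of jeu de taquin rests on two theorems. In the 1970s, M.-P.~Sch\"utzenberger \cite{Sch77} showed that a skew standard Young tableau has only one rectification. In 1992, M.~Haiman \cite{Ha92} showed that any two tableaux of the same straight shape are \emph{dual equivalent}: they still have equal shapes after any sequence of inward and outward slides. The first theorem gives a Littlewood-Richardson rule, and the second shows that the bijections behind that rule are independent of all choices.

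R.~Proctor \cite{Pr09} extended the first theorem to all \emph{$d$-complete posets}. This class includes Young diagrams, shifted Young diagrams, rooted trees, and the minuscule posets. His result underlies the Littlewood-Richardson rules of H.~Thomas and A.~Yong \cite{TY09} for minuscule varieties and of P.-E.~Chaput and N.~Perrin \cite{CP12} in the Kac-Moody setting. Here we extend the second theorem to the same generality, and thereby settle a conjecture about the cactus group.

Let $\cP$ be a poset with $n$ elements, and write its linear extensions as words $p_1\cdots p_n$. The {\bf Bender-Knuth involution} $t_i$ exchanges $p_i$ and $p_{i+1}$ if they are incomparable, and otherwise does nothing. Set
\[
e_k = t_1(t_2t_1)\cdots(t_{k-1}\cdots t_2t_1)
\qquad\text{and}\qquad
s_{jk}=e_k\,e_{k-j+1}\,e_k,
\]
with $e_0=e_1=\mathrm{id}$. The involution $e_k$ is Sch\"utzenberger's evacuation of the first $k$ letters (see \cite{St09}). The poset $\cP$ is {\bf LE-cactus} if
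\begin{equation}\label{eq:cactus}
t_i\,s_{jk}=s_{jk}\,t_i \qquad\text{whenever } i+1<j<k\le n.
\end{equation}
The relations $t_i^2=1$ and $t_it_j=t_jt_i$ (for $|i-j|>1$) hold in every poset. M.~Chmutov, M.~Glick, and P.~Pylyavskyy \cite{CGP20} showed that these relations and \eqref{eq:cactus} present the \emph{cactus group}, which governs tensor products of crystals \cite{HK06}. They also showed that \eqref{eq:cactus} holds for Young tableaux.

\begin{conjecture}[{\cite[\S3]{CHK}}]\label{conj:cactus}
Every $d$-complete poset is LE-cactus.
\end{conjecture}

The authors of \cite{CHK} established Conjecture~\ref{conj:cactus} for minuscule posets, treating the exceptional ones by computer, and for posets with at most nine elements. They also showed that the LE-cactus property is preserved by taking order ideals, taking disjoint unions, and adjoining a minimum. S.~Nguyen \cite{Ng23} restated the conjecture and studied the property for ordinal sums of disjoint unions of chains. Dual equivalence was previously available for ordinary and shifted shapes \cite{Ha92} and for the remaining minuscule posets \cite{TY16}. The conjecture is not a formal consequence of unique rectification: in \cite{CHK}, there is a nine-element poset that has unique rectification but is not LE-cactus.

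\begin{theorem}\label{thm:main}
In a $d$-complete poset, any two standard tableaux of the same straight shape are dual equivalent. Consequently, Conjecture~\ref{conj:cactus} is true.
\end{theorem}

Our method also reaches posets that are not $d$-complete. Proctor \cite{Pr99} identified the \emph{acyclic nodes} of a $d$-complete poset, where further $d$-complete posets may be attached by \emph{slant sum}. For the cactus relations, one may attach much more.

\begin{theorem}\label{thm:beyond}
Let $\cP$ be a connected $d$-complete poset. Any poset obtained by slant summing LE-cactus posets onto acyclic nodes of $\cP$ is LE-cactus.
\end{theorem}

Our treatment of slant sums comes from the work of R.~Ilango, O.~Pechenik, and M.~Zlatin \cite{IPZ18} on unique rectification targets in $K$-theory. They observed that the base of a slant sum cannot distinguish the attached poset from a chain, while the large labels in the attached poset undergo a jeu de taquin of their own. It therefore suffices to study irreducible posets with chains attached. They used this idea for inward slides. We apply it to mixed sequences of inward and outward slides, and to evacuation.

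For irreducible posets with chains attached, we rely on the strong form of Proctor's theorem, his \emph{simultaneous} property (Theorem~\ref{thm:proctor} below). It says that certain transpositions on the boundary of a growth diagram propagate along a single line of vertices. The main new step, Proposition~\ref{prop:crossing}, shows that two such lines pass through each other. Its proof does not use the classification of $d$-complete posets.

Section~\ref{sec:slides} sets up slides and deduces the cactus relations from dual equivalence. Section~\ref{sec:slant} carries out the reduction to chains. Section~\ref{sec:marks} introduces marked tableaux, and Section~\ref{sec:crossing} analyzes how two marks cross. In Section~\ref{sec:dcomplete}, we recall what we need about $d$-complete posets and prove Theorems~\ref{thm:main} and~\ref{thm:beyond}.

\section{Posets, tableaux, and slides}\label{sec:slides}

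Our posets are finite, but need not be connected. All tableaux are standard. The formalism of this section is that of S.~Fomin's growth diagrams and of tableau switching; see \cite{BSS96,St09}.

Let $\lambda\subseteq\nu$ be order ideals of $\cP$. A {\bf tableau} of {\bf shape} $\nu/\lambda$ is a word $T=p_1\cdots p_m$ listing the elements of $\nu\setminus\lambda$ so that every $\lambda\cup\{p_1,\dots,p_k\}$ is an order ideal. We regard $\lambda$ and $\nu$ as part of the data, identify $T$ with this chain of ideals, and write $|T|=m$. The tableau is {\bf straight} if $\lambda=\emptyset$. If $R$ has shape $\lambda/\eta$ and $U$ has shape $\nu/\lambda$, then the concatenation $RU$ has shape $\nu/\eta$.

\begin{definition}
For such $R$ and $U$, let $a=|R|$ and $b=|U|$. Their {\bf growth diagram} is the array of order ideals $G(r,c)$, for $0\le r\le a$ and $0\le c\le b$, determined as follows. Column $0$ (the left side) is $R$, and row $a$ (the top) is $U$. In each unit square, $G(r+1,c)$ and $G(r,c+1)$ lie strictly between $G(r,c)$ and $G(r+1,c+1)$. They are distinct exactly when the two elements of $G(r+1,c+1)\setminus G(r,c)$ are incomparable.

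We write $R\rhd U$ for row $0$ (the bottom) and $R\lhd U$ for column $b$ (the right side).
\end{definition}

Each square applies one Bender-Knuth involution, so $(R\rhd U)(R\lhd U)$ is obtained from $RU$ by a product of $t_i$'s depending only on $a$ and $b$. The transpose of a growth diagram is a growth diagram. Hence
\begin{equation}\label{eq:involution}
(R\rhd U)\rhd(R\lhd U)=R
\qquad\text{and}\qquad
(R\rhd U)\lhd(R\lhd U)=U.
\end{equation}
Cutting a growth diagram along a row or a column gives
\begin{equation}\label{eq:cut}
\begin{aligned}
(R_1R_2)\rhd U&=R_1\rhd(R_2\rhd U),\\
(R_1R_2)\lhd U&=\big(R_1\lhd(R_2\rhd U)\big)(R_2\lhd U),\\
R\lhd(U_1U_2)&=(R\lhd U_1)\lhd U_2,\\
R\rhd(U_1U_2)&=(R\rhd U_1)\big((R\lhd U_1)\rhd U_2\big).
\end{aligned}
\end{equation}

Let $T$ have shape $\nu/\lambda$. If $h$ is minimal in $\cP\setminus\nu$, then $T\lhd h$ is the {\bf outward slide} of $T$ at $h$. To compute it, place a {\bf hole} at $h$ and scan $T$ from right to left. Whenever the hole covers the letter being scanned, the hole and that letter trade positions in $\cP$. The hole ends at $T\rhd h$.

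Dually, if $h$ is maximal in $\lambda$, then $h\rhd T$ is the {\bf inward slide} of $T$ at $h$. Here we scan from left to right, and trade whenever the letter covers the hole. The hole ends at $h\lhd T$.

In a growth diagram, each column is an outward slide of the column to its left, and each row is an outward slide of the row below it.

\begin{example}\label{ex:diamond}
In the diamond $z<x,y<w$, we have $(zxy)\lhd w=yxw$ and $(zyx)\lhd w=xyw$. In both slides, the hole ends at $z$.
\end{example}

We say $\cP$ has {\bf unique rectification} if, for straight $R$, the tableau $R\rhd U$ depends only on $U$. We then denote it by $\rect(U)$. It is unchanged by slides of $U$.

\begin{definition}[\cite{Ha92}]
Two tableaux of the same shape are {\bf dual equivalent}, written $U\equiv V$, if they have the same shape after every sequence of inward and outward slides. The poset $\cP$ has the {\bf dual equivalence property} if any two straight tableaux of the same shape are dual equivalent.
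\end{definition}

For a straight tableau $T$, write $eT=e_{|T|}T$. If $h$ is a single letter, the definition of $e_k$ says that
\begin{equation}\label{eq:evac1}
e(hU)=\big(e(h\rhd U)\big)(h\lhd U).
\end{equation}
By induction on $|R|$, using \eqref{eq:cut}, it follows that
\begin{equation}\label{eq:evac}
e(RU)=\big(e(eR\rhd U)\big)(eR\lhd U).
\end{equation}

The next argument is familiar for Young tableaux, where $U^*$ is the \emph{reversal} of $U$ \cite{Ha92,BSS96}.

\begin{proposition}\label{prop:cactus}
Suppose $\cP$ has the dual equivalence property.
\begin{enumerate}
\item $\cP$ has unique rectification.
\item If $U\equiv V$ and $\rect(U)=\rect(V)$, then $U=V$.
\item If $RU$ is straight, with $|R|=j-1$ and $|RU|=k$, then $s_{jk}(RU)=RU^*$, where $U^*$ depends only on $U$. In particular, $\cP$ is LE-cactus.
\end{enumerate}
\end{proposition}
\begin{proof}
The word $R\rhd U$ records the elements vacated by successive outward slides of $R$. It therefore depends only on $U$ and the dual equivalence class of $R$, which proves (1). In the same way, $U\equiv V$ implies $R\lhd U=R\lhd V$. Taking $R$ straight, (2) follows from \eqref{eq:involution}.

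For (3), let $S=\rect(U)$ and $W=eR\lhd U$. By \eqref{eq:involution}, we have $\rect(W)=eR$ and $U=S\lhd W$. By \eqref{eq:evac}, the three factors of $s_{jk}$ act as
\[
RU\longmapsto (eS)W\longmapsto SW\longmapsto R\,(eS\lhd W).
\]
Set $U^*=eS\lhd W$. It rectifies to $eS$, and $U^*\equiv U$ because $eS\equiv S$. By (2), these two facts determine $U^*$ without reference to $R$. Finally, if $i+1<j$, then $t_i$ changes only $R$, so it commutes with $s_{jk}$.
\end{proof}

\section{Dual equivalence in slant sums}\label{sec:slant}

In this section, we replace slant summands by chains, following the pattern of \cite[\S\S3--4]{IPZ18}.

\begin{definition}
Let $A\subseteq\cP$, and let $\cQ_p$ be a poset for each $p\in A$. The {\bf slant sum} of the $\cQ_p$ onto $\cP$ is the poset on $\cP\sqcup\bigsqcup_{p}\cQ_p$ obtained by making every minimal element of $\cQ_p$ cover $p$. We allow $\cQ_p$ to be empty or disconnected.

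We say $\cP$ has the {\bf $A$-chain dual equivalence property} if the slant sum has the dual equivalence property whenever all the $\cQ_p$ are chains.
\end{definition}

Fix a slant sum $\cR$. Let $\overline{\cR}$ be the slant sum in which each $\cQ_p$ is replaced by a chain $\cC_p$ of the same size. An order ideal $\lambda$ of $\cR$ gives an order ideal of $\overline{\cR}$, on replacing each $\lambda\cap\cQ_p$ by the initial segment of $\cC_p$ of the same size. Thus a tableau $T$ in $\cR$ gives a tableau $\overline{T}$ in $\overline{\cR}$. Let $T_p$ be the subword of $T$ consisting of its letters in $\cQ_p$, regarded as a tableau in $\cQ_p$. Then $T$ is determined by $\overline{T}$ and the $T_p$.

\begin{lemma}\label{lem:chain}
The map $T\mapsto\overline{T}$ commutes with each $t_i$, and hence with slides and evacuation. Moreover, the following hold for $p\in A$.
\begin{enumerate}
\item An outward slide at $h\in\cQ_p$ replaces $T_p$ by $(T_p\rhd h)(T_p\lhd h)$ if $p$ is a letter of $T$, and by $T_p\lhd h$ otherwise.
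\item An inward slide at $h\in\cQ_p$ replaces $T_p$ by $h\rhd T_p$.
\item Suppose the hole of an inward slide passes from $p$ into $\cQ_p$. Write $T_p=h'L$, with $h'$ a single letter. Then $T_p$ is replaced by $h'\rhd L$, and the hole ends at $h'\lhd L$.
\item All other slides leave $T_p$ unchanged.
\item If $T$ is straight, then $(eT)_p=e(T_p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If letters $i$ and $i+1$ of $T$ lie in the same $\cQ_p$, then $\overline{t_iT}=\overline{T}=t_i\overline{T}$. Otherwise, they are comparable exactly when the corresponding letters of $\overline{T}$ are. This proves the first assertion.

Now note that $\cQ_p$ is an order filter, joined to the rest of the Hasse diagram only at $p$. This gives (2) and (4). If $p$ is a letter of $T$, then $T_p$ is straight and lies to the right of $p$ in $T$. In (1), the hole then reaches a minimal element of $\cQ_p$ and trades with $p$. If $p$ is not a letter of $T$, the hole stays in $\cQ_p$. In (3), $T_p$ is straight, and the hole reaches $p$ before any letter of $T_p$ is scanned. Since $h'$ covers $p$, the hole enters $\cQ_p$ at $h'$. Finally, (5) follows from (3), (4), and \eqref{eq:evac1} by induction on $|T|$.
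\end{proof}

\begin{proposition}\label{prop:slant}
Suppose $\cP$ has the $A$-chain dual equivalence property.
\begin{enumerate}
\item If every $\cQ_p$ has the dual equivalence property, then so does $\cR$.
\item If every $\cQ_p$ is LE-cactus, then so is $\cR$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), let $S$ and $S'$ be straight tableaux of the same shape in $\cR$. Let $T$ and $T'$ be their images under a common sequence of slides. By hypothesis, $\overline{T}\equiv\overline{T'}$. We show by induction on the number of slides that, for each $p$,
\begin{equation}\label{eq:suffix}
T_p=KL \quad\text{and}\quad T'_p=KL', \qquad\text{where } L\equiv L' \text{ and } |L|=|S_p|.
\end{equation}
Together, these facts imply that $T$ and $T'$ have the same shape.

Initially, \eqref{eq:suffix} holds with $K$ empty. Since $\overline{T}\equiv\overline{T'}$, the next slide falls under the same case of Lemma~\ref{lem:chain} for $T$ and for $T'$. By \eqref{eq:cut}, a slide of $KL$ and $KL'$ in $\cQ_p$ applies a common slide to $L$ and $L'$, and changes $K$ in the same way in both. This handles cases (1), (2), and (4). It also handles case (3), provided $K$ is nonempty.

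To see that $K$ is nonempty in case (3), observe that inward slides never increase the number of letters in $\cC_p$. Every tableau obtained from $\overline{S}$ by slides rectifies to $\overline{S}$, so it has at least $|S_p|$ letters in $\cC_p$. A slide of type (3) removes one such letter. Hence $|T_p|>|S_p|$ before that slide.

For (2), fix $i+1<j<k$. It suffices to check \eqref{eq:cactus} on a straight tableau $T=RU$ with $|R|=j-1$ and $|T|=k$. By Proposition~\ref{prop:cactus}, the tableaux $t_is_{jk}T$ and $s_{jk}t_iT$ have the same image in $\overline{\cR}$. We compare their subwords in $\cQ_p$.

Let $m=|T_p|$, and let $m'$ be the number of letters of $\rect(\overline{U})$ in $\cC_p$. Then $m'\le|U_p|$. By \eqref{eq:evac}, exactly $m'$ of the first $k-j+1$ letters of $eT$ lie in $\cQ_p$. So, by Lemma~\ref{lem:chain}(5), $s_{jk}$ acts on $T_p$ as $e_me_{m'}e_m$. It acts on $(t_iT)_p$ by the same operator, since $t_i$ does not change $U$. This operator is the identity if $m'\le1$, and is $s_{m-m'+1,m}$ otherwise.

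Next, $s_{jk}$ does not change $\overline{R}$. Hence $t_i$ acts on $T_p$ and on $(s_{jk}T)_p$ by a single operator. This operator is either the identity or some $t_{i'}$ with
\[
i'+1\le|R_p|=m-|U_p|\le m-m'.
\]
The two operators commute, because $\cQ_p$ is LE-cactus.
\end{proof}

\section{Marked tableaux and repairs}\label{sec:marks}

A {\bf marked tableau} is a tableau with a distinguished pair of consecutive incomparable letters. We write it as $K[xy]L$. Its {\bf index} is $|K|+1$, and its {\bf flip} is $K[yx]L$. As chains of ideals, a marked tableau of index $i$ and its flip differ only in the $i$th ideal.

Apply an outward slide to both $K[xy]L$ and its flip. Let $h$ be the position of the hole after $L$ has been scanned. There are two possibilities.

\begin{itemize}
\item Suppose $h$ covers at most one of $x$ and $y$. That letter, if there is one, is replaced by $h$. The hole leaves the pair at the same position in both tableaux. The results are again a marked tableau and its flip, with the same index.
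\item Suppose $h$ covers both $x$ and $y$. We call this a {\bf collision}. It is {\bf repaired} if $K$ ends in a letter $z$ covered by both $x$ and $y$. In that case, as in Example~\ref{ex:diamond},
\[
z[xy]\longmapsto[yx]h \qquad\text{and}\qquad z[yx]\longmapsto[xy]h,
\]
and the hole continues from $z$ in both tableaux. The results are again a marked tableau and its flip, with index smaller by one.
\end{itemize}

\begin{definition}
A marked tableau is {\bf safe} if, along every sequence of outward slides, every collision is repaired.
\end{definition}

Safety is preserved by flipping, by outward slides, and by adding letters on the left. We will also need to read a slide backwards.

\begin{lemma}\label{lem:backwards}
Let $T'$ be an outward slide of a safe marked tableau $T$. In the inward slide taking $T'$ back to $T$, let $z$ be the position of the hole on reaching the marked pair of $T'$. The outward slide had a collision if and only if both marked letters of $T'$ cover $z$. In that case, the marked pair of $T'$ is followed by a letter covering both marked letters.
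\end{lemma}
\begin{proof}
If there was a collision, all the assertions are visible in the rule $z[xy]\mapsto[yx]h$. Suppose there was none, so that $T$ and $T'$ have the same index. If both marked letters of $T'$ covered $z$, the inward slide would move the first to $z$ and fix the second. The marked letters of $T$ would then be comparable, which is impossible.
\end{proof}

Call distinct elements $x,y\in\cP$ {\bf twins} if they have the same set $D$ of strictly smaller elements. A {\bf fork} on $x,y$ is a straight marked tableau $B[xy]$, where $B$ has shape $D$. We say $\cP$ {\bf has safe forks} if there is a safe fork on every pair of twins. The next lemma is a version of the reduction in \cite[\S6]{Pr09}, which builds on an argument of K.~Eriksson.

\begin{lemma}\label{lem:corners}
Suppose $\cP$ has safe forks. If $x$ and $y$ are distinct maximal elements of an order ideal $\lambda$, then there is a safe straight marked tableau $K[xy]$ of shape $\lambda$. Moreover, $\cP$ has unique rectification.
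\end{lemma}
\begin{proof}
We induct on $|\lambda|$. If $\lambda$ has a third maximal element $z$, take a safe $T=K'[xy]$ of shape $\lambda\setminus\{z\}$. Then $(T\rhd z)(T\lhd z)$ is as required. If $\lambda\setminus\{x\}$ has a maximal element $z<x$, take a safe $T=K'[zy]$ of shape $\lambda\setminus\{x\}$. Since $x$ covers $z$ but not $y$, the tableau $(T\rhd x)(T\lhd x)$ is as required. The same construction applies with $x$ and $y$ exchanged.

In the remaining case, $y$ is the maximum of $\lambda\setminus\{x\}$ and $x$ is the maximum of $\lambda\setminus\{y\}$. So $x$ and $y$ are twins, and we take a safe fork.

Now let $R$ and $R'$ be straight of shape $\lambda$. We show $R\rhd U=R'\rhd U$ by induction on $|\lambda|$. If $R$ and $R'$ have the same last letter, this follows from \eqref{eq:cut}. Otherwise, we may replace each by any straight tableau of shape $\lambda$ with the same last letter. We may thus assume that $R$ is safe and that $R'$ is its flip. They then have equal shapes after every sequence of outward slides, so $R\rhd U=R'\rhd U$.
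\end{proof}

\section{Crossing marks}\label{sec:crossing}

In this section, $\cP$ is a poset satisfying two local conditions:
\begin{enumerate}
\item[(L.1)] no element covers three distinct elements;
\item[(L.2)] two distinct elements are covered by at most one common element.
\end{enumerate}

Let $\mathcal{G}$ be the set of growth diagrams whose left side and bottom are both equipped with safe marks. In $G\in\mathcal{G}$, every column and every row inherits a safe mark through outward slides. Write $j_G(c)$ for the index of column $c$, and $i_G(r)$ for the index of row $r$. Both functions are positive and weakly decreasing, and each drops by at most one at each step.

Let $\rho G$ be the diagram obtained by flipping the left side and keeping the top. By safety, this flips every column. Thus $\rho$ changes exactly the vertices $(j_G(c),c)$, and it preserves the bottom. Symmetrically, let $\kappa G$ be obtained by flipping the bottom and keeping the right side. This changes exactly the vertices $(r,i_G(r))$. Both $\rho$ and $\kappa$ are involutions of $\mathcal{G}$, and
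\[
j_{\rho G}=j_G, \qquad i_{\kappa G}=i_G.
\]

\begin{proposition}\label{prop:crossing}
The involutions $\rho$ and $\kappa$ commute.
\end{proposition}
\begin{proof}
Call $G$ {\bf bad} if $\rho\kappa G\ne\kappa\rho G$. If $G$ is bad, so are $\rho G$ and $\kappa G$. Let $b$ be the number of the last column. If $j_G(b)=j_{\kappa G}(b)$, then $\rho G$ and $\rho\kappa G$ have the same right side, and their bottoms are flips of each other. Hence $G$ is not bad in that case.

Define the {\bf crossing column} of $G$ to be the least $c\ge0$ such that
\[
i_G\big(j_G(c)+1\big)\le c+1.
\]
It exists because $i_G\le b-1$. The left side of the inequality is positive and weakly increasing in $c$, so equality holds at the crossing column.

Suppose there is a bad diagram. Choose a bad $G$ whose crossing column $c$ is as small as possible, and set $r=j_G(c)+1$. The marked pair of column $c$ ends at the vertex $(r,c)$, and the marked pair of row $r$ begins there. Write $[xy]$ for the former, and let $p,q$ be the letters of the latter, in either order. Let $g$ be the next letter of row $r$, if there is one.

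First we compare $G$ and $\kappa G$ up to the crossing. Let $c'<c$. Every row numbered at most $j_G(c')+1$ has index at least $c'+2$. So $G$ and $\kappa G$ agree in these rows through column $c'+1$. These vertices decide whether there is a collision between columns $c'$ and $c'+1$. By induction, $j_{\kappa G}(c')=j_G(c')$ for all $c'\le c$. Hence $\kappa G$ also has crossing column $c$. Moreover, the two diagrams agree in column $c$ up to row $r$.

For $c'\ge c$, the {\bf active word} of column $c'$ is its portion from the marked pair up to row $r$. We disregard the order within the marked pair. In column $c$, the active word is $[xy]$. By the two rules of Section~\ref{sec:marks}, each active word is determined by the previous one and the intervening letter of row $r$. In $G$ and $\kappa G$, these letters are
\[
p,q,g,\dots \qquad\text{and}\qquad q,p,g,\dots,
\]
in some order. If the two active words agree in some column $c'\ge c+2$, then they agree in column $b$. This would give $j_G(b)=j_{\kappa G}(b)$, a contradiction.

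\medskip\noindent
{\sf (Case 1: neither $x$ nor $y$ is covered by both $p$ and $q$):}
If one of $p,q$ covers both $x$ and $y$, say $p$, then $q$ covers neither. Both orders then produce $[xy]p$. Otherwise, each of $p,q$ replaces at most one marked letter, and they do not replace the same one. Since $p$ and $q$ are incomparable, the order is again immaterial. So the active words agree in column $c+2$.

\medskip
In the remaining cases, write $\{x,y\}=\{s,s'\}$, where both $p$ and $q$ cover $s$. By (L.2), we may name $p$ and $q$ so that $q$ does not cover $s'$.

\medskip\noindent
{\sf (Case 2: $g$ exists and covers both $p$ and $q$):}
By (L.1), $g$ does not cover $s'$. If $p$ does not cover $s'$, the active words in column $c+2$ are $[ps']$ and $[qs']$. Both become $[gs']$ in the next column. If $p$ covers $s'$, the two evolutions are
\begin{align*}
[ss']&\xrightarrow{\ p\ }[ss']p\xrightarrow{\ q\ }[qs']p\xrightarrow{\ g\ }[qp]g,\\
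[ss']&\xrightarrow{\ q\ }[qs']\xrightarrow{\ p\ }[qp]\xrightarrow{\ g\ }[qp]g.
\end{align*}
So the active words agree in column $c+3$.

\medskip\noindent
{\sf (Case 3: otherwise):}
We will find a bad diagram with a smaller crossing column. Read the rows downwards from row $r$ as inward slides. The first two holes cross column $c$ at positions $y$ and $x$, in that order.

If $s=y$, Lemma~\ref{lem:backwards} puts us in Case 2. So $s=x$ and $s'=y$. Suppose $p$ does not cover $y$. Then row $r-1$ has the same index and marked letters as row $r$. By Lemma~\ref{lem:backwards}, applied to the hole $x$, the next letter of row $r-1$ covers $p$ and $q$. That letter is either $g$ or $y$. Since $y$ cannot cover $p$, we are again in Case 2. Therefore $p$ covers both $x$ and $y$, while $q$ covers $x$ but not $y$.

Replacing $G$ by $\kappa G$ if necessary, assume that the marked pair of row $r$ is $[qp]$. In $\kappa G$, the hole $p$ collides with $[xy]$ in column $c$. By safety, the letter preceding $[xy]$ in that column is an element $z$ covered by both $x$ and $y$.

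In $G$, the holes $y$ and $x$ change $[qp]$ first to $[qy]$ and then to $[xy]$. By Lemma~\ref{lem:backwards}, the index stays equal to $c+1$. The next hole is $z$. By Lemma~\ref{lem:backwards} and (L.2), the letter following $[xy]$ in row $r-2$ is $p$. The second hole left the marked pair at $q\ne p$, so this letter is also $p$ in row $r-1$. In row $r$, it is $g\ne p$. Thus $g$ exists and covers $p$. Since we are not in Case 2, it does not cover $q$. In summary, between columns $c$ and $c+3$ the diagram $G$ reads
\[
\begin{array}{ll}
\text{row } r: & [q\,p]\,g,\\
\text{row } r-1: & [q\,y]\,p,\\
\text{row } r-2: & [x\,y]\,p.
\end{array}
\]
The active words of columns $c,\dots,c+3$ are $[xy]$, $[qy]$, $[qp]$, and $[qg]$, with the letters in the order shown. In particular, $j_G(c+3)=r-1$.

Now consider the bad diagram $H=\rho G$. Every vertex $(r',c')$ changed by $\rho$ satisfies
\begin{equation}\label{eq:changed}
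r'\ge r-1 \qquad\text{or}\qquad r'+c'\ge r+c+2.
\end{equation}
Indeed, the first inequality holds if $c'\le c+3$, and the second if $c'\ge c+3$.

For $r'\le r-3$, we have $i_G(r')\le(c+1)+(r-2-r')$. Whether there is a collision between rows $r'$ and $r'+1$ is decided by vertices weakly below and to the left of $(r'+1,\,i_G(r')+1)$. None of these satisfies \eqref{eq:changed}. By induction on the row, $i_H(r-2)=i_G(r-2)=c+1$. Also, by \eqref{eq:changed}, row $r-2$ of $H$ still reads $[xy]p$ between columns $c$ and $c+3$.

In $H$, the marked pair of column $c+3$ is $[gq]$. So, in the outward slide from row $r-2$ to row $r-1$, the hole crosses column $c+3$ at position $g$. It trades with $p$ and then collides with $[xy]$. By safety, $i_H(r-1)=c$, and in particular $c\ge1$. Since $j_H(c-1)+1\ge r$, we obtain
\[
i_H\big(j_H(c-1)+1\big)\le i_H(r-1)=c.
\]
The crossing column of $H$ is therefore at most $c-1$, contrary to the choice of $G$.
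\end{proof}

\begin{theorem}\label{thm:safe}
If $\cP$ satisfies {\rm (L.1)} and {\rm (L.2)} and has safe forks, then $\cP$ has the dual equivalence property.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:corners}, $\cP$ has unique rectification. Fix order ideals $\lambda,\mu\subseteq\nu$ with $|\lambda|+|\mu|=|\nu|$. For straight tableaux $R$ of shape $\lambda$ and $S$ of shape $\mu$, let
\begin{align*}
X_S&=\{U \text{ of shape } \nu/\lambda : \rect(U)=S\},\\
Y_R&=\{W \text{ of shape } \nu/\mu : \rect(W)=R\}.
\end{align*}
By \eqref{eq:involution}, the map $\varphi_{R,S}\colon X_S\to Y_R$ given by $U\mapsto R\lhd U$ is a bijection, with inverse $W\mapsto S\lhd W$. We claim that
\begin{equation}\label{eq:flat}
\varphi_{R,S'}^{-1}\,\varphi_{R,S}=\varphi_{R',S'}^{-1}\,\varphi_{R',S}
\end{equation}
for all $R,R'$ of shape $\lambda$ and $S,S'$ of shape $\mu$. In other words, for $U\in X_S$ and $V\in X_{S'}$, the equality $R\lhd U=R\lhd V$ implies $R'\lhd U=R'\lhd V$.

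Equation~\eqref{eq:flat} can be rewritten as $\varphi_{R',S}\,\varphi_{R,S}^{-1}=\varphi_{R',S'}\,\varphi_{R,S'}^{-1}$. So it is symmetric under exchanging the pairs $(R,R')$ and $(S,S')$. When either pair is fixed, it is an equivalence relation on the other.

We prove \eqref{eq:flat} by induction on $|\nu|$. It is trivial if $\lambda$ or $\mu$ is empty. Suppose $R=R_0h$ and $R'=R_0'h$ have the same last letter. By \eqref{eq:cut}, the equality $R\lhd U=R\lhd V$ says that
\[
h\lhd U=h\lhd V \qquad\text{and}\qquad R_0\lhd(h\rhd U)=R_0\lhd(h\rhd V).
\]
The second equality takes place in a smaller order ideal, so we may replace $R_0$ by $R_0'$. Hence \eqref{eq:flat} holds. By symmetry, it also holds if $S$ and $S'$ have the same last letter.

By transitivity and Lemma~\ref{lem:corners}, we may now assume that $R$ and $S$ are safe, with flips $R'$ and $S'$. Let $G$ be the growth diagram of $R$ and $U\in X_S$. The two sides of \eqref{eq:flat} send $U$ to the tops of $\rho\kappa G$ and $\kappa\rho G$, respectively. These agree by Proposition~\ref{prop:crossing}, which proves the claim.

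For $U$ and $V$ of shape $\nu/\lambda$, write $U\sim V$ if $R\lhd U=R\lhd V$ for some straight $R$ of shape $\lambda$. By the claim, this equality then holds for every such $R$. Straight tableaux of the same shape are related by $\sim$, so it suffices to show that slides preserve $\sim$.

Suppose $U\sim V$. For an inward slide at $h$, choose $R$ ending in $h$. The last display shows that $h\rhd U\sim h\rhd V$. For an outward slide at $h$, let $W=R\lhd U=R\lhd V$. Then $U=S\lhd W$ and $V=S'\lhd W$, for straight tableaux $S$ and $S'$ of the same shape. Thus $U\lhd h=S\lhd(Wh)$ and $V\lhd h=S'\lhd(Wh)$. The inner ideal of each is the shape of $R^+=\rect(Wh)$, and \eqref{eq:involution} gives
\[
R^+\lhd(U\lhd h)=Wh=R^+\lhd(V\lhd h).
\]
Hence $U\lhd h\sim V\lhd h$.
\end{proof}

\section{$d$-complete posets and the cactus relations}\label{sec:dcomplete}

We orient $d$-complete posets as in \cite{IPZ18}, so that they are dual to those of \cite{Pr99,Pr09}. For $k\ge3$, the {\bf double-tailed diamond} $\cD(k)$ consists of two incomparable elements, with a chain of $k-2$ elements below them and another above them. Let $\cD_0(k)$ be $\cD(k)$ with its minimum deleted.

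\begin{definition}\label{def:dcomplete}
A poset is {\bf $d$-complete} if the following hold for all $k\ge3$.
\begin{enumerate}
\item Each convex subset isomorphic to $\cD_0(k)$ can be completed to an interval isomorphic to $\cD(k)$, by adding an element covered by its minimal elements.
\item The minimum of an interval isomorphic to $\cD(k)$ is covered only by elements of that interval.
\item No two convex subsets isomorphic to $\cD_0(k)$ differ only in their maximum elements.
\end{enumerate}
\end{definition}

The following standard fact has a short proof.

\begin{lemma}\label{lem:local}
Every $d$-complete poset satisfies {\rm (L.1)} and {\rm (L.2)}.
\end{lemma}
\begin{proof}
Condition (L.2) is Definition~\ref{def:dcomplete}(3) for $k=3$. If (L.1) fails, there are three distinct elements, each two of which have a common upper cover. By (1) and (2), each of the three pairs covers an element that is covered by nothing else. These three new elements are distinct, and again each two have a common upper cover. Repeating this gives an infinite descent in a finite poset.
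\end{proof}

We use two results of Proctor. The first describes the structure of $d$-complete posets. A connected $d$-complete poset is {\bf irreducible} if it is not a slant sum of two nonempty $d$-complete posets. An element is {\bf acyclic} if the elements below it form a chain, and it does not lie in the lower chain of any interval isomorphic to some $\cD(k)$.

\begin{theorem}[{\cite[\S4]{Pr99}}]\label{thm:structure}
Slant summing $d$-complete posets onto acyclic nodes of a connected $d$-complete poset produces a $d$-complete poset. Every connected $d$-complete poset arises in this way from an irreducible one, which may be a single element. \qed
\end{theorem}

The second is the main theorem of \cite{Pr09}, that $d$-complete posets are \emph{simultaneous}. We state the case we need in the language of Section~\ref{sec:marks}.

\begin{theorem}[{\cite[Theorem~5.1]{Pr09}}]\label{thm:proctor}
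Let $\cP$ be obtained by slant summing chains onto acyclic nodes of an irreducible $d$-complete poset. Suppose $x,y\in\cP$ are twins with a common upper bound. Then the elements below them form a chain $b_f<\dots<b_1$, and the fork $b_f\cdots b_1[xy]$ is safe. \qed
\end{theorem}

\begin{remark}
Here is the translation. Proctor calls $(x,y)$ a \emph{crucial pair}. A maximal sequence of outward slides of the fork is a tableau $U$ on the rest of $\cP$, which he calls a \emph{crucial challenge}. He computes the growth diagram of the fork and $U$ row by row, so that each letter of the fork is a \emph{bubble} traveling along a path. We compute the same diagram column by column.

His two \emph{test bubbles} are our marked letters, and a collision is the first meeting of their paths. It is repaired when the path of the next bubble passes through the bottom of the diamond at whose top they meet. That bubble and the test bubble left behind then become the new test bubbles. This is the rule $z[xy]\mapsto[yx]h$. The simultaneous property says that the successive collisions are repaired in this way by the bubbles starting at $b_1,b_2,\dots$.
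\end{remark}

\begin{proposition}\label{prop:irreducible}
Let $\cM$ be an irreducible $d$-complete poset, and let $A$ be its set of acyclic nodes. Then $\cM$ has the $A$-chain dual equivalence property.
\end{proposition}
\begin{proof}
Let $\cP$ be obtained by slant summing chains onto the nodes of $A$. It is $d$-complete by Theorem~\ref{thm:structure}, so it satisfies (L.1) and (L.2). Until the first collision, outward slides only move marked letters upwards. Hence a fork on twins with no common upper bound never has a collision, and is safe. All other forks are safe by Theorem~\ref{thm:proctor}. Now apply Theorem~\ref{thm:safe}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that every $d$-complete poset $\cP$ has the dual equivalence property, by induction on $|\cP|$. Suppose first that $\cP$ is disconnected. Its components are smaller $d$-complete posets. A slide acts as a slide on the subword in one component and fixes the other letters, so $\cP$ inherits the property from its components.

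If $\cP$ is connected, Theorem~\ref{thm:structure} expresses it as a slant sum of smaller $d$-complete posets onto acyclic nodes of an irreducible poset. Propositions~\ref{prop:irreducible} and~\ref{prop:slant}(1) complete the induction. By Proposition~\ref{prop:cactus}(3), $\cP$ is LE-cactus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Let $A$ be the set of acyclic nodes of $\cP$. By Theorems~\ref{thm:structure} and~\ref{thm:main}, $\cP$ has the $A$-chain dual equivalence property. Apply Proposition~\ref{prop:slant}(2).
\end{proof}

We close by returning to Littlewood-Richardson rules. For order ideals $\lambda,\mu\subseteq\nu$ of a $d$-complete poset, the rules of \cite{TY09,CP12} count tableaux of shape $\nu/\lambda$ that rectify to a chosen tableau of shape $\mu$. Theorem~\ref{thm:main} removes this choice, both from the count and from its symmetry in $\lambda$ and $\mu$. Let $\mathcal{E}_{\lambda,\mu}^\nu$ be the set of dual equivalence classes of tableaux of shape $\nu/\lambda$ whose rectifications have shape $\mu$.

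\begin{corollary}
For each straight tableau $S$ of shape $\mu$, every class in $\mathcal{E}_{\lambda,\mu}^\nu$ contains exactly one tableau rectifying to $S$. For $R$ straight of shape $\lambda$, the map $U\mapsto R\lhd U$ induces a bijection
\[
\mathcal{E}_{\lambda,\mu}^\nu\longrightarrow\mathcal{E}_{\mu,\lambda}^\nu
\]
that does not depend on $R$. Its inverse is the same construction with $\lambda$ and $\mu$ exchanged.
\end{corollary}
\begin{proof}
Let $W=R\lhd U$. It depends only on $R$ and the class of $U$. Since $U=\rect(U)\lhd W$, Theorem~\ref{thm:main} shows that $S\lhd W$ is dual equivalent to $U$. It rectifies to $S$, and it is the only such tableau by Proposition~\ref{prop:cactus}(2). If $R'$ is another straight tableau of shape $\lambda$, then $R\equiv R'$, and so $R\lhd U\equiv R'\lhd U$. The last assertion follows from \eqref{eq:involution}.
\end{proof}

\end{document}
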